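\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\operatorname{Prob}}
\def\sd{\operatorname{sd}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\step#1{\medskip\noindent{\bf #1.}}

\title{Existence of Equilibria for Insider Trading in Discrete Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kyle's model of insider trading with finitely many auctions, Gaussian
noise trades and unrestricted real orders, when the value of the asset is not
Gaussian. There are two existence results.
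(i) For every law of the value with finite variance and any number of auctions,
there is an equilibrium in mixed strategies, provided that a payoff-irrelevant
public signal is observed between auctions. With a single auction no signal is
involved.
(ii) If the asset has two possible values, then for any number of auctions there
is an equilibrium without any signal, in which each order depends only on the
value and on the last price.
Both results rest on an a priori bound for the size of equilibrium orders.
\end{abstract}

\maketitle

\section{Introduction}

Kyle's model of sequential auctions \cite{Kyle} is the standard description of
how private information enters market prices. An insider who knows the value of
an asset hides her orders among those of noise traders. Competitive market makers
set each price equal to the expected value of the asset, given the total order
flow. For a Gaussian value, Kyle found an equilibrium with linear orders and
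prices. In continuous time, Back \cite{Back} removed the Gaussian assumption on
the value. In discrete time there is no such explicit solution for other laws.
To the best of our knowledge, it has remained open whether an equilibrium then
exists, if there are several auctions and orders can be arbitrary real numbers.

The closest earlier work is by K\"uhn and Lorenz \cite{KL}. They prove existence
in mixed strategies for any number of auctions when values, noise trades and
orders range over finite sets, and they pass to a continuum of actions in the
case of a single auction. Two obstacles appear in the model with several auctions
and real orders. First, the insider has no position limit, so that her strategies
do not form a compact set. Second, from the second auction on, prices are not
continuous under weak convergence of strategies. This paper deals with both.

Consider an asset whose value $V$ has law $\nu$. It is traded in $T$ rounds.
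In round $t$ the insider submits an order $X_t\in\R$ without seeing the order
$Z_t$ of the noise traders. Everybody then observes the total
\[
Y_t~=~X_t+Z_t\,,
\]
and all orders are filled at one price. The variables $Z_t$ are Gaussian, with
density $f$. We allow for a \emph{public signal} $S_t$, announced before round
$t$, which is uniform on $[0,1]$ and carries no information about the asset.
The public history before round $t$ is
\[
H_t~=~(S_1,Y_1,\ldots,S_{t-1},Y_{t-1},S_t).
\]

\begin{definition}\label{d:strategy}
A {\bf strategy} is a family of Borel probability kernels giving the law of $X_t$
as a function of $(V,H_t,X_1,\ldots,X_{t-1})$. A {\bf pricing rule} is a family of
Borel functions $P_t(h,y)$ such that the expected prices
\[
\bar P_t(h,x)~=~\int P_t(h,y)\,f(y-x)\,dy
\]
are absolutely convergent for all $h,x$. The insider's expected gain in round $t$
and her total profit are
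\begin{equation}\label{profit}
r_t~=~X_t\,\big(V-\bar P_t(H_t,X_t)\big),\qquad\qquad J~=~\E\sum_{t=1}^T r_t\,.
\end{equation}
The strategy is {\bf admissible} if the negative part of $\sum_t r_t$ is
integrable, so that $J\in\,]-\infty,+\infty]$ is well defined.
\end{definition}

If the realized gains $X_t(V-P_t(H_t,Y_t))$ are integrable, then $J$ is simply the
expectation of their sum.

\begin{definition}\label{d:eq}
A strategy and a pricing rule form an {\bf equilibrium} if
\begin{itemize}
\item[(i)] $P_t(H_t,Y_t)=\E[V\,|\,H_t,Y_t]$ almost surely, for every $t$;
\item[(ii)] the strategy is admissible, its profit is finite, and no admissible
strategy has a larger profit under the same pricing rule.
\end{itemize}
The equilibrium {\bf uses no signal} if neither the strategy nor the prices depend
on $S_1,\ldots,S_T$.
\end{definition}

We prove that an equilibrium exists for every $T$ and every $\nu$ with finite
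variance (Theorem~\ref{t:general}). It can be chosen to use no signal if $T=1$, or
if $V$ takes two values and $T$ is arbitrary (Theorem~\ref{t:binary}). When
$T\geq2$ and $V$ takes more than two values, we do not know whether the signal can
be dispensed with. The argument has four main ingredients.

\begin{itemize}
\item The overall method comes from the work of Bressan and Han \cite{BH} on Nash
equilibria for traffic networks. There, equality of costs and the finite capacity
of roads give an a priori bound on departure rates. A discretized problem is solved
under an artificial cap, and the cap is shown to be harmless in the limit, because
arrival times behave continuously under weak convergence. Here the capacity is
supplied by the noise traders: the insider can only gain what they lose.
Together with her optimality conditions, this bounds the size of her orders
independently of the cap.

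\item That the insider's gain equals the noise traders' loss is a classical
observation \cite{Back,Kyle}. We use it a second time, to show that no profit is
lost in the limit. This replaces the uniform integrability of the gains, which is
not available.

\item Approximate strategies may oscillate rapidly as functions of past order flow.
In the limit, these oscillations turn into the public signal. Public randomization
plays the same role in the work of Harris, Reny and Robson \cite{HRR}. To pass to
the limit we include conditional laws among the state variables, as in
\cite{Aldous,CDL}.

\item If $V$ takes two values, the market's belief is a single number. The a priori
bound forces it to be a nonconstant analytic function of the order flow. One can
then compose it with a merely measurable continuation value without losing
continuity, and no signal is needed.
\end{itemize}

Section~2 collects the properties of prices and profits that hold for arbitrary
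strategies. Section~3 contains the a priori bounds and the general existence
theorem. The asset with two values is treated in Section~4.

For conditions under which linear equilibria exist we refer to \cite{BVH}, and for
the question of uniqueness in the Gaussian model to \cite{MMT}. A different model
with one auction, where the insider sees the noise order before trading, was solved
for non-Gaussian laws in \cite{KX,RV}. The asset with two values is studied in
continuous time in \cite{BB}.

\section{Analysis of the trading model}

We write $\sd(\cdot)$ for the standard deviation of a law or of a random variable.
The following assumptions hold throughout the paper.

\begin{itemize}
\item[{\bf (A1)}] The law $\nu$ has a finite second moment and is not a point mass.
We denote by $a\geq-\infty$ and $b\leq+\infty$ the infimum and the supremum of its
support.
\item[{\bf (A2)}] The variables $V,Z_1,\ldots,Z_T,S_1,\ldots,S_T$ are independent,
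and each $Z_t$ is standard normal.
\end{itemize}

\begin{remark}
Noise with any other constant variance is reduced to (A2) by changing the unit in
which orders are measured.
\end{remark}

\subsection{Prices in a single round.}
We treat the model together with its lattice approximations. Let $\delta=0$ or
$\delta=2^{-n}$, and let $Z$ be standard normal. For $\delta>0$, call $Z^\delta$ the
multiple of $\delta$ nearest to $Z$, and set
\[
f_\delta(z)~=~\frac1\delta\int_{z-\delta/2}^{z+\delta/2}f(z')\,dz'.
\]
For $\delta=0$ we set $Z^0=Z$ and $f_0=f$. In all cases $0<f_\delta\leq1$,
$\E Z^\delta=0$ and $\|Z^\delta\|_{L^2}\leq2$.

Let $\M$ be the set of probability measures $\gamma(dv,dx)$ on $\R^2$ with
$\int v^2d\gamma<\infty$. We think of $\gamma$ as the joint law of the value $V$
and the order $X$, and call $\pi$ its first marginal. If $\delta>0$, orders are
required to lie in $\delta\Z$. Let $Y=X+Z^\delta$, with $Z$ independent of $(V,X)$.
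Define
\begin{equation}\label{gBP}
g(y)=\int f_\delta(y-x)\,d\gamma,\qquad
B(y)(dv)=\frac1{g(y)}\int_x f_\delta(y-x)\,\gamma(dv,dx),\qquad
P(y)=\int v\,B(y)(dv).
\end{equation}
Thus $g$ is the density of $Y$, with respect to Lebesgue measure or to $\delta$
times the counting measure on $\delta\Z$. Moreover $B(y)$ is the law of $V$ given
$Y=y$, and $P(y)$ is the price. Since $0<f_\delta\leq1$,
\begin{equation}\label{post}
B(y)\ \hbox{is equivalent to}\ \pi,\qquad\qquad B(y)~\leq~\pi/g(y).
\end{equation}
We also need the expected price and the loss of the noise traders,
\[
\bar P(x)~=~\E\,P(x+Z^\delta),\qquad\qquad \Lambda~=~\E\big[Z^\delta P(Y)\big].
\]
When $\delta=0$ and the measure has to be specified, we write $g[\gamma]$,
$B[\gamma]$, and so on.

Assume that $\int v^2d\gamma\leq M$ and $\gamma(|x|\leq R)\geq1/2$. Then
$g(y)\geq\frac12f(|y|+R+1)$, while $P(y)^2\leq M/g(y)$ by Jensen's inequality.
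Hence
\begin{equation}\label{growth}
|P(y)|~\leq~C\sqrt M\,\exp\big((|y|+R+1)^2/4\big).
\end{equation}
In particular $\bar P(x)$ is absolutely convergent for every $x$.

\begin{lemma}\label{l:cont}
Let $\delta_n\to0$ and $\gamma_n\to\gamma$ weakly on $\R^2$, with
$\sup_n\int v^2d\gamma_n<\infty$. Use a subscript $n$ for the quantities associated
with $(\gamma_n,\delta_n)$, and no subscript for those associated with $(\gamma,0)$.
If $y_n\to y$ and $x_n\to x$, then $B_n(y_n)\to B(y)$ weakly, and
\[
g_n(y_n)\to g(y),\qquad P_n(y_n)\to P(y),\qquad \bar P_n(x_n)\to\bar P(x),
\qquad\Lambda_n\to\Lambda .
\]
\end{lemma}

\begin{proof}
The functions $f_{\delta_n}(y_n-\cdot)$ converge uniformly to $f(y-\cdot)$, and $v$
is uniformly integrable under the measures $\gamma_n$. This gives the limits of
$g_n$, $B_n$ and $P_n$. The bound \eqref{growth} holds uniformly in $n$, so the
limit of $\bar P_n(x_n)=\E P_n(x_n+Z^{\delta_n})$ follows by dominated convergence.
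Finally, if $X_n$ denotes the order under $\gamma_n$, the variables
$Z^{\delta_n}P_n(X_n+Z^{\delta_n})$ converge in law. They are bounded in $L^{3/2}$,
because the second factor is bounded in $L^2$ and the first in $L^6$. Hence their
expectations converge.
\end{proof}

Taking a constant sequence, we see that $\bar P$ is continuous. It also follows that
the convergence of $g_n$, $P_n$ and $\bar P_n$ is uniform on bounded sets.

The next lemma limits how much the insider can earn in one round.

\begin{lemma}\label{l:cap}
Let $\psi$ have Lipschitz constant $1$, and assume that $\psi(X)$ is bounded. Then
\begin{equation}\label{local}
\E\big[\psi(X)(V-\bar P(X))\big]~=~-\,\E\big[(\psi(Y)-\psi(X))\,(V-P(Y))\big].
\end{equation}
If the negative part of $r=X(V-\bar P(X))$ is integrable, then
\begin{equation}\label{loss}
\E\,r~=~\Lambda,\qquad\qquad|\Lambda|~\leq~\|Z^\delta\|_{L^2}\,\sd(\pi).
\end{equation}
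\end{lemma}

\begin{proof}
We have $\psi(Y)\in L^2$, so that $\E[\psi(Y)(V-P(Y))]=0$. Moreover
$\E[P(Y)\,|\,V,X]=\bar P(X)$. This proves \eqref{local}.

Now choose $\psi(x)=\max\{-R,\min\{x,R\}\}$ and let $R\to\infty$. The variable
$\psi(X)(V-\bar P(X))$ has the same sign as $r$, and its modulus increases to $|r|$.
Hence the left side of \eqref{local} tends to $\E\,r$. By dominated convergence,
the right side tends to $-\E[Z^\delta(V-P(Y))]=\Lambda$. The bound on $\Lambda$
follows from $\|V-P(Y)\|_{L^2}\leq\sd(\pi)$.
\end{proof}

\subsection{An upper bound on the total profit.}
Fix a pricing rule and an admissible strategy. Let $\F_t$ be the $\sigma$-field
generated by $V,H_t,X_1,\ldots,X_t$.

\begin{lemma}\label{l:verif}
Let $w_t\in[0,\infty]$ be $\F_t$-measurable, with $w_{T+1}=0$. If
$w_t\geq r_t+\E[w_{t+1}\,|\,\F_t]$ almost surely for every $t$, then $J\leq\E w_1$.
\end{lemma}

\begin{proof}
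Set $N_t=w_t+\sum_{s<t}r_s$. By admissibility, $N_{T+1}$ has an integrable negative
part. If this holds for $N_{t+1}$, then the assumption gives
$N_t\geq\E[N_{t+1}\,|\,\F_t]$. Hence it holds for $N_t$ as well, and
$\E N_t\geq\E N_{t+1}$. By backward induction, $\E w_1=\E N_1\geq\E N_{T+1}=J$.
\end{proof}

\section{Equilibria for an arbitrary asset value}

\begin{theorem}\label{t:general}
{\bf (existence of an equilibrium).} Let (A1)--(A2) hold.
\begin{itemize}
\item[(i)] For every $T\geq1$ there exists an equilibrium. Its profit satisfies
\[
J~=~\sum_{t=1}^T\E\big[Z_t\,P_t(H_t,Y_t)\big]~\leq~T\,\sd(\nu).
\]
\item[(ii)] If $T=1$, this equilibrium uses no signal. If in addition $\nu$ has no
atoms, the order is a nondecreasing function of $V$.
\end{itemize}
\end{theorem}

The proof needs two lemmas on a single round in which orders are capped. Fix
$\delta$ and an integer $\kappa\geq1$. The set of allowed orders is
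$A=[-\kappa,\kappa]$ if $\delta=0$, and $A=[-\kappa,\kappa]\cap\delta\Z$ otherwise.
Let $\gamma\in\M$ have a finitely supported marginal $\pi$, and assume that $X\in A$
almost surely. The profit from later rounds is described by a function
$W(v,y)\geq0$. For $v$ in the support of $\pi$, set
\[
\bar W(v,x)~=~\E\,W(v,x+Z^\delta),\qquad\qquad
U(v)~=~\sup_{x\in A}\Big\{x\,(v-\bar P(x))+\bar W(v,x)\Big\}.
\]
The choice $x=0$ shows that $U\geq0$.

\begin{definition}\label{d:capped}
The pair $(\gamma,W)$ is a {\bf capped equilibrium with constant $K$} if, almost
surely,
\begin{equation}\label{capped}
U(V)~=~X\,(V-\bar P(X))+\bar W(V,X),\qquad\qquad
\E\big[W(V,Y)\,\big|\,Y\big]~\leq~K\,\sd(B(Y)).
\end{equation}
\end{definition}

The bounds in the next lemma depend on neither $\kappa$ nor $\delta$.

\begin{lemma}\label{l:apriori}
Let $(\gamma,W)$ be a capped equilibrium with constant $K$. Let $V'$ have law $\pi$
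and be independent of $(V,X)$. Then
\begin{gather}
\E\big(X(V-\bar P(X))\big)^-~\leq~K\sd(\pi),\qquad\qquad
\E\,U(V)~\leq~(K+2)\sd(\pi),\label{b1}\\
\E\big(X\,(V'-V)\big)^+~\leq~(2K+2)\sd(\pi).\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\E\sd(B(Y))\leq\sd(\pi)$, we have $\E\bar W(V,X)\leq K\sd(\pi)$. By
\eqref{capped} and $U\geq0$,
\[
X\,(\bar P(X)-V)~\leq~\bar W(V,X).
\]
This gives the first bound in \eqref{b1}. The second follows from \eqref{capped}
and \eqref{loss}. An insider who knows the value to be $V'$ is also free to submit
the order $X$. Since $W\geq0$, this yields
\[
X\,(V'-\bar P(X))~\leq~U(V').
\]
Adding the two displayed inequalities we obtain $X(V'-V)\leq U(V')+\bar W(V,X)$.
The right side is nonnegative, and \eqref{b2} follows.
\end{proof}

We now fix an approximation of $\nu$. Let $\G_n$ be increasing finite
$\sigma$-fields which generate $\sigma(V)$ and contain the events $\{V=a\}$ and
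$\{V=b\}$. Call $\nu_n$ the law of $\E[V\,|\,\G_n]$. By martingale convergence,
$\nu_n\to\nu$ weakly and $v^2$ is uniformly integrable under the measures $\nu_n$.
Each $\nu_n$ is concentrated on $[a,b]$. If $b<\infty$, then
$\E[V\,|\,\G_n]=b$ exactly when $V=b$, so that
\begin{equation}\label{nearb}
\limsup_{n\to\infty}\nu_n\big(\,]b-\ve,b[\,\big)~\leq~\nu\big([b-\ve,b[\,\big)~\to~0
\qquad\hbox{as }\ve\to0.
\end{equation}

\begin{lemma}\label{l:tight}
Let $(\gamma_n,W_n)$ be capped equilibria with a common constant $K$, with
$\delta_n\to0$ and $\kappa_n\to\infty$. Assume that their marginals satisfy
$\pi_n\leq C\nu_n$ and converge weakly to a measure $\pi$ equivalent to $\nu$.
Then the sequence $(\gamma_n)$ is tight.
\end{lemma}

\begin{proof}
Regard the $\gamma_n$ as measures on $\R\times[-\infty,+\infty]$, and let $\gamma$
be the weak limit of a subsequence. By symmetry it suffices to prove
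$\gamma(x=+\infty)=0$. Below, $C$ denotes constants independent of $n$ and of the
parameters $R,L$.

\step1 With the convention $0\cdot\infty=0$, the function $(x(v'-v))^+$ is lower
semicontinuous. By \eqref{b2} it is integrable under $\gamma\otimes\pi$. Since
$\pi(\,]v,\infty[\,)>0$ for all $v<b$, this implies
\begin{equation}\label{escape}
\gamma(x=+\infty,\ v<b)~=~0,\qquad\hbox{and likewise}\qquad
\gamma(x=-\infty,\ v>a)~=~0.
\end{equation}
The proof is thus complete unless $b<\infty$ and $\nu(\{b\})>0$, which we assume
from now on. By \eqref{nearb} and $\pi_n\leq C\nu_n$, we have
$\liminf_n\pi_n(\{b\})\geq\pi(\{b\})>0$. Hence \eqref{b2} gives, for large $n$,
\begin{equation}\label{b3}
\int x^+\,(b-v)\,d\gamma_n~\leq~C.
\end{equation}

\step2 We claim that $\liminf_nU_n(b)>0$. Notice that $P_n\leq b$ and
$U_n(b)\geq b-\bar P_n(1)$. If the claim fails, then along a subsequence
\begin{equation}\label{flat}
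\E\big[b-P_n(1+Z^{\delta_n})\big]~\to~0.
\end{equation}

Suppose first that $\gamma(v<b,\ |x|<\infty)>0$. Setting $f(\pm\infty)=0$, we have
\[
P_n(y)~\to~\frac{\int v\,f(y-x)\,d\gamma}{\int f(y-x)\,d\gamma}~<~b,
\]
uniformly on bounded sets. This contradicts \eqref{flat}.

Otherwise \eqref{escape} shows that $\nu$ is concentrated on two points $a,b$. In
this case the functions $P_n$ are uniformly bounded. For every integer $q\geq1$, the
ratios $f_{\delta_n}(y+q)/f_{\delta_n}(y-1)$ are uniformly bounded on bounded sets.
Hence \eqref{flat} implies $\bar P_n(-q)\to b$. By selling $q$ units, the insider
who knows that $V=a$ obtains
\[
\liminf_n U_n(a)~\geq~q\,(b-a).
\]
Since $q$ is arbitrary and $\pi_n(\{a\})\to\pi(\{a\})>0$, this contradicts
\eqref{b1}.

\step3 Next, we show that very large purchases earn almost nothing. Fix $R,L\geq1$
and drop the index $n$. Set
\[
\psi(x)~=~(x-R)^+,\qquad\qquad \eta^2~=~\E\big[(V-b)^2;\ Y>R-L\big].
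\]
Since $P(Y)$ is the conditional mean of $V$, we have
\begin{equation}\label{eta}
\E\big[(V-P(Y))^2;\ Y>R-L\big]~\leq~\eta^2.
\end{equation}
Multiply the identity in \eqref{capped} by $\psi(X)/X$. This factor lies in $[0,1]$,
is taken to be zero for $X\leq R$, and is at least $1/2$ for $X\geq2R$. Using
\eqref{local}, we find
\begin{equation}\label{split}
\tfrac12\,U(b)\Prob(V=b,\ X\geq2R)~\leq~
\E\big[|Z^\delta|\,|V-P(Y)|;\ \max\{X,Y\}>R\big]+\E\big[W(V,Y);\ X>R\big].
\end{equation}
On the events in \eqref{split}, either $Y>R-L$, or else $X>R$ and $Z^\delta<-L$.

By \eqref{eta} and the inequality in \eqref{capped}, the event $\{Y>R-L\}$
contributes at most $(2+K)\eta$ to the right side. The other event contributes at
most $Ce^{-L}$ to the first term, by the Cauchy--Schwarz inequality. To bound its
contribution to the second term, observe that
\[
f_\delta(z)~\leq~e^{1-L}f_\delta(z+1)\qquad\hbox{for }z\leq-L.
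\]
If $X>R$, then $X-1$ is a positive allowed order. Therefore
\[
\bar W(V,X-1)~\leq~U(V)+(X-1)\big(\bar P(X-1)-V\big)~\leq~U(V)+X\,(b-V).
\]
By \eqref{b1} and \eqref{b3} it follows that
\[
\E\big[W(V,Y);\ X>R,\ Z^\delta<-L\big]~\leq~
e^{1-L}\,\E\big[\bar W(V,X-1);\ X>R\big]~\leq~Ce^{-L}.
\]
Restoring the index $n$, we have proved
\begin{equation}\label{small}
\tfrac12\,U_n(b)\,\gamma_n(v=b,\ x\geq2R)~\leq~(2+K)\,\eta_n+Ce^{-L}.
\end{equation}

\step4 Since $v^2$ is uniformly integrable under the measures $\gamma_n$,
\[
\limsup_n\eta_n^2~\leq~\int(v-b)^2\,\Prob(x+Z\geq R-L)\,d\gamma.
\]
By \eqref{escape}, the right side tends to zero as $R\to\infty$. In \eqref{small} we
let $n\to\infty$, then $R\to\infty$, and then $L\to\infty$. By Step~2,
\[
\lim_{R\to\infty}\limsup_n\gamma_n(v=b,\ x\geq2R)~=~0.
\]
Together with \eqref{nearb}, this gives $\gamma(v=b,\ x=+\infty)=0$.
\end{proof}

We shall use the Fan--Glicksberg theorem \cite{Glicksberg}: a correspondence with
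closed graph and nonempty convex values, from a nonempty compact convex subset of a
locally convex Hausdorff space into itself, has a fixed point.

\begin{proof}[Proof of Theorem \ref{t:general}]
{\bf 1.} Fix $n\geq1$. Consider the game without signals in which the value has law
$\nu_n$, the noise is $Z_t^\delta$ with $\delta=2^{-n}$, and orders lie in the finite
set $A=[-n,n]\cap\delta\Z$. There are countably many public histories
$h=(y_1,\ldots,y_{t-1})$. The strategies $\xi=(\xi_t(x\,|\,v,h))$ which depend only
on the value and the public history form a countable product of simplices. This set
is compact and convex in the product topology.

Under any such $\xi$, every history has positive probability for every value. Hence
the law $\gamma_t(h)$ of $(V,X_t)$ given $h$ is well defined. The corresponding
prices \eqref{gBP} are bounded and continuous in $\xi$. Starting from $U_{T+1}=0$,
define
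\begin{equation}\label{bellman}
U_t(v,h)~=~\max_{x\in A}\Big\{x\,(v-\bar P_t(h,x))+\E\,U_{t+1}(v,h,x+Z^\delta)\Big\}.
\end{equation}
By backward induction and dominated convergence, the expressions in braces are
bounded and continuous in $\xi$. Associate with $\xi$ the set of all strategies
which, at every $(t,v,h)$, are supported on the maximizers in \eqref{bellman}. By
the Fan--Glicksberg theorem this correspondence has a fixed point $\xi^n$.

For this strategy, the pair formed by $\gamma_t(h)$ and $W(v,y)=U_{t+1}(v,h,y)$ is
a capped equilibrium with constant $2(T-t)$, at every history $h$. Indeed, this is
clear for $t=T$, and the second bound in \eqref{b1} carries it from $t$ to $t-1$.

\step2 Let $Y_1^n,\ldots,Y_T^n$ be the order flow generated by $\xi^n$. Let $V'_n$
have law $\nu_n$ and be independent of this flow. Consider the random variables
\[
\gamma_t^n~=~\gamma_t(Y_1^n,\ldots,Y_{t-1}^n),\qquad\qquad
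u_t^n~=~U_t(V_n',Y_1^n,\ldots,Y_{t-1}^n).
\]
We write $\pi^n_t,\,g^n_t,\,\bar P^n_t,\,\Lambda^n_t$ for the quantities associated
with $\gamma_t^n$. Summing the gains over all rounds and using \eqref{loss}, we
obtain
\begin{equation}\label{valn}
\E\,u_1^n~=~\sum_{t=1}^T\E\,\Lambda_t^n.
\end{equation}

Regard $\gamma_t^n$ as a random probability measure on $\R\times[-\infty,+\infty]$,
$Y_t^n$ as a point of $[-\infty,+\infty]$, and $u^n_t$ as a point of $[0,\infty]$.
Since the mean of $\pi_t^n$ is $\nu_n$, the laws of all these variables are tight.
By Skorokhod's representation theorem \cite{Kallenberg}, after taking a subsequence
we can assume that, almost surely,
\[
V'_n\to V',\qquad\gamma_t^n\to\gamma_t,\qquad Y_t^n\to\hat Y_t,\qquad u_t^n\to u_t
\qquad\qquad(1\leq t\leq T).
\]
The variable $V'$ has law $\nu$ and is independent of $(\gamma_t,\hat Y_t)_{t\leq T}$.
The measure $\gamma_1$ is not random. We set $u^n_{T+1}=u_{T+1}=0$ and
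\[
\Theta_t~=~(\gamma_1,\hat Y_1,\ldots,\gamma_{t-1},\hat Y_{t-1},\gamma_t).
\]

\step3 We claim that the following statements hold almost surely, for every $t$.
\begin{itemize}
\item[(a)] The first marginal $\pi_t$ of $\gamma_t$ is equivalent to $\nu$. Moreover
$\pi_t^n\leq C\nu_n$, for a random constant $C$ independent of $n$.
\item[(b)] $\gamma_t\in\M$. Given $\Theta_t$, the variable $\hat Y_t$ has density
$g[\gamma_t]$.
\item[(c)] $\pi_{t+1}=B[\gamma_t](\hat Y_t)$, if $t<T$.
\end{itemize}
For $t=1$, (a) is clear. Assume (a) for some $t$. For almost every sample point,
Lemma~\ref{l:tight} applies to the sequence $\gamma_t^n$. Hence $\gamma_t\in\M$, and
$\gamma_t^n\to\gamma_t$ weakly on $\R^2$. Let $\vp,\chi$ be bounded continuous
functions. We can then pass to the limit in the identity
\[
\E\big[\vp(\gamma_1^n,Y_1^n,\ldots,\gamma_t^n)\,\chi(Y_t^n)\big]
~=~\E\Big[\vp(\gamma_1^n,Y_1^n,\ldots,\gamma_t^n)
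\int\E_Z\,\chi(x+Z^{\delta_n})\,d\gamma_t^n\Big].
\]
This proves (b), and in particular that $\hat Y_t$ is finite. Lemma~\ref{l:cont} now
gives (c), as well as $g_t^n(Y_t^n)\to g[\gamma_t](\hat Y_t)>0$. By \eqref{post},
statement (a) follows for $t+1$.

\step4 We can now define the equilibrium. A probability kernel with values in a Borel
subset of a Polish space can be written as a Borel function of its argument and of an
independent uniform variable \cite{Kallenberg}. Hence there are Borel maps
$\Phi_{t+1}$ with values in $\M$ such that, for $S$ uniform on $[0,1]$, the law of
$\Phi_{t+1}(\theta,y,S)$ is the conditional law of $\gamma_{t+1}$ given
$(\Theta_t,\hat Y_t)=(\theta,y)$. In the original model, define recursively
\[
\Gamma_1=\gamma_1,\qquad
\Theta_t^*=(\Gamma_1,Y_1,\ldots,Y_{t-1},\Gamma_t),\qquad
\Gamma_{t+1}=\Phi_{t+1}(\Theta_t^*,Y_t,S_{t+1}).
\]
These are Borel functions of the public history. The pricing rule is
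\[
P_t(H_t,y)~=~P[\Gamma_t](y).
\]
The insider draws $X_t$ from the conditional law of $x$ given $v=V$ under
$\Gamma_t$. A version which is Borel in $(\Gamma_t,V)$ is obtained by disintegrating
the measure $\Prob(\gamma_t\in d\gamma)\,\gamma(dv,dx)$ with respect to $(\gamma,v)$.

We check by induction that $\Theta_t^*$ has the same law as $\Theta_t$, and that the
law of $(V,X_t)$ given $H_t$ is $\Gamma_t$. This is true for $t=1$. Assume it for
some $t$. Then $Y_t$ has conditional density $g[\Gamma_t]$. By (b) and the choice of
$\Phi_{t+1}$, the variables $\Theta^*_{t+1}$ and $\Theta_{t+1}$ have the same law.
The signal $S_{t+1}$ is independent of the past, so the law of $V$ given $H_{t+1}$
is $B[\Gamma_t](Y_t)$. By (c), this is the first marginal of $\Gamma_{t+1}$. The
choice of $X_{t+1}$ completes the induction. In particular, condition (i) of
Definition~\ref{d:eq} holds.

\step5 Next, we compute the profit of this strategy. By Lemma~\ref{l:cont},
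$\bar P_t^n\to\bar P[\gamma_t]$ uniformly on bounded sets, almost surely. Fatou's
lemma and the first bound in \eqref{b1} yield
\[
\E\,r_t^-~=~\E\int\big(x\,(v-\bar P[\gamma_t](x))\big)^-d\gamma_t~\leq~2T\sd(\nu).
\]
Hence the strategy is admissible. Applying \eqref{loss} conditionally on $H_t$, we
find $J=\sum_t\E\Lambda[\gamma_t]\leq T\sd(\nu)$, which is the formula in (i).

By Lemma~\ref{l:cont}, $\Lambda_t^n\to\Lambda[\gamma_t]$ almost surely. These
variables are bounded in $L^2$, because $|\Lambda_t^n|\leq2\sd(\pi_t^n)$. From
\eqref{valn} and Fatou's lemma we conclude that
\begin{equation}\label{noloss}
J~=~\lim_{n\to\infty}\E\,u_1^n~\geq~\E\,u_1.
\end{equation}

\step6 It remains to show that no deviation earns more than $\E u_1$. Fix a dyadic
rational $x$, and set
\[
\rho^n~=~x\,\big(V'_n-\bar P_t^n(x)\big),\qquad\qquad
\ell^n~=~\frac{f_{\delta_n}(Y_t^n-x)}{g_t^n(Y_t^n)}\,.
\]
For large $n$ the order $x$ is allowed, so that \eqref{bellman} gives
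\begin{equation}\label{supern}
u_t^n~\geq~\rho^n+\E\big[\ell^nu_{t+1}^n\,\big|\,V_n',Y_1^n,\ldots,Y_{t-1}^n\big].
\end{equation}
By Lemma~\ref{l:cont}, almost surely
\[
\rho^n\to\rho=x\,(V'-\bar P[\gamma_t](x)),\qquad\qquad
\ell^n\to\ell=\frac{f(\hat Y_t-x)}{g[\gamma_t](\hat Y_t)}\,.
\]
Let $\vp\geq0$ be a bounded continuous function of $(V',\Theta_t)$. Let $\chi\geq0$
be continuous with compact support in $\R$, and set $\chi(\infty)=0$. Multiply
\eqref{supern} by $\vp\,\chi(u_t^n)\chi(\rho^n)$, with $\vp$ evaluated at the $n$-th
variables, and take expectations. Using bounded convergence on the left and Fatou's
lemma on the right, we obtain
\begin{equation}\label{superlim}
\E\big[\vp\,\chi(u_t)\chi(\rho)\,(u_t+\rho^-)\big]~\geq~
\E\big[\vp\,\chi(u_t)\chi(\rho)\,(\rho^++\ell\,u_{t+1})\big].
\end{equation}
As functions of $\vp$, both sides are integrals against finite measures. Hence
\eqref{superlim} holds for every bounded Borel $\vp\geq0$.

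Define
\[
w_t(V',\Theta_t)~=~\E[u_t\,|\,V',\Theta_t]~\in~[0,\infty].
\]
On the event $\{w_t<\infty\}$ we have $u_t<\infty$ almost surely. Choose $\vp$
vanishing outside this event, and let $\chi$ increase to $1$ on $\R$. This gives
\[
w_t~\geq~\rho+\E[\ell\,w_{t+1}\,|\,V',\Theta_t].
\]
On $\{w_t=\infty\}$ the same inequality is trivial. By (b) and the independence of
$V'$, it can be written as
\begin{equation}\label{super}
w_t(v,\theta)~\geq~x\,\big(v-\bar P[\gamma](x)\big)
+\int\!\!\int_0^1 f(y-x)\,w_{t+1}\big(v,\theta,y,\Phi_{t+1}(\theta,y,s)\big)\,ds\,dy,
\end{equation}
where $\gamma$ is the last entry of $\theta$, and the integral is absent for $t=T$.

For $(v,\theta)$ outside a null set of the law of $(V',\Theta_t)$, inequality
\eqref{super} holds for all dyadic $x$. Its right side is lower semicontinuous in
$x$. Hence it holds for all real $x$.

\step7 Consider any admissible strategy, played against the pricing rule of Step~4.
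Given the past, $Y_t$ has a density with respect to Lebesgue measure, while
$g[\gamma]>0$ everywhere. Moreover, $\Gamma_{t+1}$ is always generated by the same
map $\Phi_{t+1}$. By induction, the law of $(V,\Theta_t^*)$ is absolutely continuous
with respect to the law of $(V',\Theta_t)$. Therefore \eqref{super} holds almost
surely with $(v,\theta,x)=(V,\Theta_t^*,X_t)$. By Lemma~\ref{l:verif}, the profit of
this strategy is at most $\E w_1=\E u_1$. In view of \eqref{noloss}, part (i) is
proved.

\step8 If $T=1$, only the fixed measure $\gamma_1$ enters the construction, and no
signal is used. By \eqref{super} and \eqref{noloss},
\[
\E\,r_1~\geq~\E\,\sup_x\,x\,(V-\bar P(x)).
\]
Hence $X_1$ almost surely attains the supremum. If $x,x'$ are maximizers for the
values $v,v'$, adding the two optimality conditions gives $(x-x')(v-v')\geq0$. Thus
the maximizer is nondecreasing in $v$, and there are at most countably many $v$ with
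more than one maximizer. This proves (ii).
\end{proof}

\section{Markov equilibria for an asset with two values}

When $V$ takes two values, the signal can be removed. The resulting strategy only
requires the insider to observe the last price.

\begin{theorem}\label{t:binary}
{\bf (existence of an equilibrium without signals).} Let (A1)--(A2) hold, and let
$\nu$ be concentrated on two points. For every $T\geq1$ there exists an equilibrium
which uses no signal. In this equilibrium the law of $X_t$ depends only on $t$, on
$V$ and on the last price. The new price depends only on $t$, on the last price and
on $Y_t$.
\end{theorem}

Before the first round, the last price is understood to be $\E V$. After an affine
change of values and prices, we can assume $V\in\{0,1\}$. In this section
$\delta=0$.

A belief $p=\Prob(V=1)\in\,]0,1[$ coincides with the price, and we describe it by
$\lambda=\log(p/(1-p))$. A measure $\gamma$ is then a triple $(\lambda,\xi_0,\xi_1)$,
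where $\xi_v$ is the law of the order when $V=v$. After the total order $y$ is
observed, $\lambda$ is replaced by
\[
m(y)~=~\lambda+\log\frac{(f*\xi_1)(y)}{(f*\xi_0)(y)}\,.
\]
This function is real analytic. It is constant only if $f*\xi_0=f*\xi_1$, that is,
only if $\xi_0=\xi_1$.

Let $\C_K$ be the set of pairs $W=(W_0,W_1)$ of Borel functions on $\R$ such that
\[
0~\leq~W_0(\lambda)~\leq~Ke^{\lambda/2},\qquad\qquad
0~\leq~W_1(\lambda)~\leq~Ke^{-\lambda/2}.
\]
Every $W\in\C_K$ satisfies
\begin{equation}\label{CK}
(1-p)\,W_0(\lambda)+p\,W_1(\lambda)~\leq~2K\sqrt{p(1-p)}.
\end{equation}
Conversely, a nonnegative Borel pair which satisfies \eqref{CK} belongs to $\C_{2K}$.
Given $W\in\C_K$ and a triple $(\lambda,\xi_0,\xi_1)$, the payoff of an order $x$ is
\[
G_v(x)~=~x\,(v-\bar P(x))+\int f(y-x)\,W_v(m(y))\,dy.
\]
The first lemma shows that this payoff is stable even if $W$ is discontinuous.

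\begin{lemma}\label{l:stable}
Let $\lambda_n\to\lambda$, and $\xi_v^n\to\xi_v$ weakly for $v=0,1$. Let
$W^n,W\in\C_K$. Assume one of the following:
\begin{itemize}
\item[(a)] $W^n=W$ is continuous;
\item[(b)] $\xi_0\neq\xi_1$, and $W^n\to W$ in $L^1_{loc}(\R)$.
\end{itemize}
Then the corresponding payoffs satisfy $G_v^n\to G_v$, uniformly on bounded sets.
\end{lemma}

\begin{proof}
The term $x(v-\bar P(x))$ is covered by Lemma~\ref{l:cont}. Choose $R$ such that
$\xi_v^n([-R,R])\geq1/2$ for all $n,v$. Then
$\frac12f(|y|+R)\leq(f*\xi^n_v)(y)\leq1$. Consequently
\[
|m_n(y)|~\leq~C+\tfrac12(|y|+R)^2,\qquad\qquad
W_v^n(m_n(y))~\leq~C\exp\big((|y|+R)^2/4\big).
\]
By dominated convergence, it suffices to prove that $W_v^n\circ m_n\to W_v\circ m$ in
measure on bounded sets. Notice that $m_n\to m$ and $m_n'\to m'$, uniformly on
bounded sets. This settles case (a).

In case (b), the zeros of $m'$ are isolated. It thus suffices to consider a compact
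interval $I$ on which $m'\neq0$. For large $n$, both $|m_n'|$ and $|m'|$ are at least
some $c>0$ on $I$, and the images $m_n(I)$, $m(I)$ lie in a fixed bounded interval
$I'$. For any continuous function $w$, a change of variables gives
\[
\int_I\big|W_v^n(m_n)-W_v(m)\big|\,dy~\leq~
\frac{\|W_v^n-w\|_{L^1(I')}+\|W_v-w\|_{L^1(I')}}{c}
+\int_I\big|w(m_n)-w(m)\big|\,dy.
\]
We let $n\to\infty$, and then let $w$ tend to $W_v$ in $L^1(I')$.
\end{proof}

\begin{lemma}\label{l:onestep}
For every $W\in\C_K$ and $\lambda\in\R$ there exist probability measures
$\xi_0\neq\xi_1$ such that each $\xi_v$ is supported on the maximizers of $G_v$ over
$\R$. For any such pair, the maximal values $U_v=\max G_v$ are nonnegative and
satisfy
\begin{equation}\label{UK}
(1-p)\,U_0+p\,U_1~\leq~(2K+1)\sqrt{p(1-p)}.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} {\bf 1.} By mollification with kernels supported in $[-1,1]$,
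choose continuous pairs $W^n\in\C_{2K}$ which converge to $W$ in $L^1_{loc}$.
Consider the compact convex set of pairs of probability measures on $[-n,n]$. By
Lemma~\ref{l:stable}(a), the payoffs defined by $W^n$ depend continuously on such a
pair. The Fan--Glicksberg theorem yields a pair $(\xi_0^n,\xi_1^n)$ supported on the
maximizers, over $[-n,n]$, of its own payoffs $G_0^n,G_1^n$.

By \eqref{CK}, this is a capped equilibrium with constant $4K$. We apply
Lemma~\ref{l:tight}, with $\nu$, $\nu_n$ and $\pi_n$ all equal to
$(1-p)\delta_0+p\,\delta_1$. Taking a subsequence, we obtain weak limits
$\xi_v^n\to\xi_v$, which are probability measures on $\R$.

\step2 If $\xi_0=\xi_1$, the limit price is identically equal to $p$. By
Lemma~\ref{l:cont}, for every $x>0$ we then have
\[
\liminf_n\ \max_{[-n,n]}G_1^n~\geq~x\,(1-p).
\]
This contradicts \eqref{b1}. Hence $\xi_0\neq\xi_1$, and Lemma~\ref{l:stable}(b)
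gives $G_v^n\to G_v$, uniformly on bounded sets. Each point in the support of $\xi_v$
is a limit of points in the supports of $\xi_v^n$. It therefore maximizes $G_v$ over
$\R$.

\step3 For any pair as in the statement, $0\leq G_v(0)\leq U_v<\infty$. The gain
$r=X(V-\bar P(X))$ satisfies
\[
r~=~U_V-\E\big[W_V(m(Y))\,\big|\,V,X\big].
\]
By \eqref{CK}, the last term has expectation at most $2K\sqrt{p(1-p)}$. Hence $r$ is
integrable, and \eqref{UK} follows from \eqref{loss}. \qed

\begin{proof}[Proof of Theorem \ref{t:binary}]
{\bf 1.} Let $\lambda_1$ describe the initial belief. We construct continuation
values $W^t$ by backward induction, starting from $W^{T+1}=0$. Assume that
$W^{t+1}\in\C_K$ is given, for some $K$.

Consider the set of all triples $(\lambda,\xi_0,\xi_1)$ with the properties in
Lemma~\ref{l:onestep}, for $W=W^{t+1}$. By Lemma~\ref{l:stable}(b), it is relatively
closed in the open set $\{\xi_0\neq\xi_1\}$. It is therefore a Borel set, and all its
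$\lambda$-sections are nonempty. By the Jankov--von Neumann theorem
\cite[Theorem 18.1]{Kechris}, a Borel subset of the product of $\R$ and a Polish
space with nonempty sections admits a Lebesgue measurable selection.

Modifying this selection on a null set, we obtain a Borel map
\[
\lambda~\mapsto~\big(\xi_0^t(\lambda),\,\xi_1^t(\lambda)\big)
\]
which is a selection outside a Borel null set $N_t$. We can arrange that
$\lambda_1\notin N_t$. For $\lambda\notin N_t$, let $W_v^t(\lambda)$ be the
corresponding maximal value $U_v$. On $N_t$, set $W^t=0$. These functions are Borel,
and $W^t\in\C_{2K+1}$ by \eqref{UK}.

\step2 In round $t$, the insider draws $X_t$ from $\xi_V^t(\lambda_t)$. The market
makers compute $\lambda_{t+1}=m(Y_t)$ from the triple
$(\lambda_t,\xi_0^t(\lambda_t),\xi_1^t(\lambda_t))$, and quote the price
$1/(1+e^{-\lambda_{t+1}})$. By Bayes' rule, condition (i) of Definition~\ref{d:eq}
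holds.

\step3 Let any admissible strategy be played against this pricing rule. We claim that
$\lambda_t\notin N_t$ almost surely. This is true for $t=1$. If $\lambda_t\notin N_t$,
then $m$ is analytic and not constant, so that $m^{-1}(N_{t+1})$ is a null set. Since
$Y_t$ has a density given the past, the claim follows for $t+1$.

By the definition of $W^t$, we thus have almost surely
\[
W_V^t(\lambda_t)~\geq~r_t+\E\big[W_V^{t+1}(\lambda_{t+1})\,\big|\,\F_t\big].
\]
By Lemma~\ref{l:verif}, the profit is at most $\E\,W^1_V(\lambda_1)$.

For the strategy of Step~2 the same claim holds, and all these inequalities are
equalities. Moreover, the variables $W_V^t(\lambda_t)$ are integrable by \eqref{CK}.
Hence this strategy is admissible and its profit equals $\E\,W^1_V(\lambda_1)$.
\end{proof}

\begin{remark}
The restriction to two values enters through Lemma~\ref{l:stable}(b). With three or
more values, the posteriors $B(y)$ trace a curve in a space of dimension at least
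two. A measurable continuation value need not be stable when this curve is moved.
This is why, for such laws and $T\geq2$, our existence result involves a public
signal. Both theorems rely on fixed point arguments, and they leave open the
uniqueness of the equilibrium.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous, \emph{Weak Convergence and the General Theory of
Processes}, unpublished monograph, 1981.

\bibitem{Back} K.~Back, Insider trading in continuous time,
\emph{Rev. Financ. Stud.} {\bf 5} (1992), 387--409.

\bibitem{BB} K.~Back and S.~Baruch, Information in securities markets: Kyle meets
Glosten and Milgrom, \emph{Econometrica} {\bf 72} (2004), 433--465.

\bibitem{BVH} M.~Bagnoli, S.~Viswanathan and C.~Holden, On the existence of linear
equilibria in models of market making, \emph{Math. Finance} {\bf 11} (2001), 1--31.

\bibitem{BH} A.~Bressan and K.~Han, Existence of optima and equilibria for traffic
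flow on networks, \emph{Netw. Heterog. Media} {\bf 8} (2013), 627--648.

\bibitem{CDL} R.~Carmona, F.~Delarue and D.~Lacker, Mean field games with common
noise, \emph{Ann. Probab.} {\bf 44} (2016), 3740--3803.

\bibitem{Glicksberg} I.~L.~Glicksberg, A further generalization of the Kakutani fixed
point theorem, with application to Nash equilibrium points,
\emph{Proc. Amer. Math. Soc.} {\bf 3} (1952), 170--174.

\bibitem{HRR} C.~Harris, P.~Reny and A.~Robson, The existence of subgame-perfect
equilibrium in continuous games with almost perfect information: a case for public
randomization, \emph{Econometrica} {\bf 63} (1995), 507--544.

\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability},
second edition, Springer, 2002.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{KX} D.~Kramkov and Y.~Xu, An optimal transport problem with backward
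martingale constraints motivated by insider trading,
\emph{Ann. Appl. Probab.} {\bf 32} (2022), 294--326.

\bibitem{KL} C.~K\"uhn and C.~Lorenz, Insider trading in discrete time Kyle games,
\emph{Math. Financ. Econ.} {\bf 19} (2025).

\bibitem{Kyle} A.~S.~Kyle, Continuous auctions and insider trading,
\emph{Econometrica} {\bf 53} (1985), 1315--1335.

\bibitem{MMT} A.~McLennan, P.~K.~Monteiro and R.~Tourky, On uniqueness of equilibrium
in the Kyle model, \emph{Math. Financ. Econ.} {\bf 11} (2017), 161--172.

\bibitem{RV} J.-C.~Rochet and J.-L.~Vila, Insider trading without normality,
\emph{Rev. Econ. Stud.} {\bf 61} (1994), 131--152.

\end{thebibliography}

\end{document}
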